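\documentclass[DIV=15,11pt,abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Duality of Orthogonal and Symplectic Random Tensor Models: Finite Couplings and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
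Keppler and Muller (arXiv:2304.03625) proved that $N\to-N$ exchanges the perturbative series of orthogonal and symplectic tensor models with arbitrary polynomial interactions. We prove a form of this duality at finite coupling, together with its converse. In the loop equations of the orthogonal model of order $D$, we replace the dimensions by arbitrary nonzero complex numbers. For every polynomial interaction, we find all solutions that are either nilpotent or given by a probability measure with natural growth bounds. There is at most one, and at negative even dimensions it is the symplectic integral. Besides the orthogonal and symplectic models, only Wishart half-lines and models that reduce to matrices occur. In particular, for $D\geq3$ and equal dimensions $N$, a solution can exist only if $N$ is a positive integer or a negative even integer.
\end{abstract}

\tableofcontents

\section{Introduction}

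A random tensor model \cite{gurau,tanasa} describes a tensor $T^{a_1\dots a_D}$ distributed according to
\begin{equation}
d\mu[T]=\frac1Z\,e^{-S[T]}\,[dT]\;,
\end{equation}
with an action $S$ that is invariant under a change of basis in each index. Its Feynman graphs are edge colored graphs, and the range $N_c$ of the index of color $c$ enters their amplitudes polynomially. One can therefore give $N_c$ any value, and ask which values still describe an integral.

Negative values have long been tied to the symplectic group. The relation between $O(-N)$ and $Sp(N)$ appears in dimension formulas \cite{King}, in gauge theories \cite{Mkrtchyan} and in matrix integrals \cite{MW}. For tensors, it was proven for quartic interactions by Gurau and Keppler \cite{GK}, for all polynomial interactions by Keppler and Muller \cite{KM}, and for tensors with permutation symmetries by Keppler, Krajewski, Muller and Tanasa \cite{KKMT}.

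These three results are identities between formal power series, and they leave two questions open. First, for commuting tensors the series diverge in general, so one may ask whether the orthogonal model determines the symplectic one at finite coupling. Second, the series exist for all complex $N_c$, so one may ask whether other values also come from a measure. We answer both questions for the models of \cite{KM}. Our tool is the system of loop (Schwinger--Dyson) equations \cite{GurauSD}, which holds at every coupling. Its combination with positivity is also the basis of the recent tensor bootstrap \cite{LT,PPS}.

\paragraph{Main result.}
We call \emph{graded model} the model of \cite{KM} in which each color $c=1,\dots,D$ transforms under $O(N_c)$ (parity $|c|=0$) or under $Sp(N_c)$ (parity $|c|=1$, with $N_c$ even). Its signed dimensions $z_c=(-1)^{|c|}N_c$ lie in
\begin{equation}
\Lambda=\{1,2,3,\dots\}\cup\{-2,-4,-6,\dots\}\;.
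\end{equation}
Its tensor is bosonic if $\cN=\prod_cz_c$ is positive, and fermionic if $\cN$ is negative.

From now on, $z=(z_1,\dots,z_D)$ is any tuple of nonzero complex numbers and $\cN$ is their product. We write $I_\cB$ for the trace invariant of a colored graph $\cB$ with $2k(\cB)$ vertices, and $t$ for the quadratic invariant. The action is $S=t/2+V$, where $V$ is any real polynomial in the trace invariants without constant term.

\begin{definition}\label{def:sol}
The \emph{loop equations} for $(z,V)$ are those of the $O(N_1)\otimes\dots\otimes O(N_D)$ model with action $S$, with $z_c$ in place of $N_c$. They are written out in \eqref{eq:loop}.

A \emph{positive solution} is a probability measure $\mu$ on the values of the trace invariants whose moments solve these equations, and for which there are constants $\varepsilon,K_\cB>0$ such that
\begin{equation}\label{eq:tame}
|I_\cB|\leq K_\cB\,t^{k(\cB)}\quad\text{almost surely, for every }\cB\;,\qquad\int e^{\varepsilon t}\,d\mu<\infty\;.
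\end{equation}
A \emph{nilpotent solution} is a linear functional $\langle\,\cdot\,\rangle$ with $\langle1\rangle=1$ that solves the equations and vanishes on all $I_\cB$ with $k(\cB)$ large enough.
\end{definition}

The first bound in \eqref{eq:tame} holds whenever $t$ is the squared norm of a finite tensor. Nilpotency holds for every integral over finitely many Grassmann variables.

\begin{definition}\label{def:W}
The set $\cW$ consists of those $z$ that, after a permutation of the colors, are of one of the following types.
\begin{itemize}
\item[(A)] All $z_c$ lie in $\Lambda$, and $\cN>0$.
\item[(B)] $z_2,\dots,z_D\in\Lambda$ and $z_1$ is real. With $M=z_2\cdots z_D$, one has $z_1>M-1$ if $M>0$, and $z_1<M+2$ if $M<0$.
\item[(C)] $z_3=\dots=z_D=1$, and $z_1,z_2$ are either complex conjugate or lie in a common interval $[j,j+1]$ with $j\in\mathbb Z$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
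Let $D\geq1$, and let $z$ and $V$ be as above.
\begin{enumerate}
\item If $z\notin\cW$, the loop equations have no positive solution, whatever $V$ is.
\item For each $z\in\cW$ there is a probability measure $\mu_z$, independent of $V$, with the following property. A positive solution exists if and only if $\int e^{\varepsilon t-V}d\mu_z<\infty$ for some $\varepsilon>0$. It is then unique and equals $Z^{-1}e^{-V}\mu_z$, with $Z=\int e^{-V}d\mu_z$.
\item For $z$ of type (A), this solution is the law of the invariants in the bosonic graded model with signed dimensions $z$, integrated over its compact real form.
\item A nilpotent solution exists if and only if $z\in\Lambda^D$, $\cN<0$, and the partition function of the fermionic graded model with signed dimensions $z$ is nonzero. It is then unique and is the expectation value of that model.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 2 are Prop.~\ref{prop:unique}, part 3 is Cor.~\ref{cor:real}, and part 4 is Prop.~\ref{prop:nil}.
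\end{proof}

Parts 3 and 4 give the duality without any expansion or resummation: after $N_c\to-N_c$ for any set of colors, the orthogonal equations single out the corresponding symplectic integral. Parts 1 and 4 give the converse, which is simplest for $z=(N,\dots,N)$. For $D=2$, every real $N\neq0$ is allowed by (C). For $D\geq3$, only $N\in\Lambda$ remains, so the orthogonal and symplectic models are the only ones.

The Gaussian measures of types (B) and (C) are known. Type (B) consists of real or quaternionic Wishart laws with continuous shape parameter. Their range is given by Gindikin's theorem \cite{Gindikin}, which Peddada and Richards \cite{PR} proved with zonal polynomials. Type (C) corresponds to the principal and complementary series of $z$-measures with Jack parameter $1/2$ \cite{BO,Olshanski}. We thus claim no novelty for Gaussian positivity at $D\leq2$. Antisymmetrizing $\lceil N\rceil+1$ indices is also a standard source of negative norms at non-integer $N$, see \cite{BR}. What is new here is that the list is complete for every $D$, and that it governs existence and uniqueness for every interaction.

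\section{Setup of the Models}\label{sec:setup}

We first introduce the algebra of invariants and recall the input from \cite{KM}. We then write down the loop equations and collect the facts we need about pairings.

\paragraph{Colored graphs and invariants.}
Let $\cP_{2k}$ be the set of pairings of $\{1,\dots,2k\}$. For $P,Q\in\cP_{2k}$, let $F(P,Q)$ be the number of faces, that is, of alternating cycles in $P\sqcup Q$. A $D$-colored graph $\cB$ is a tuple $(P_1,\dots,P_D)\in\cP_{2k}^D$, up to relabeling of the vertices. It may be disconnected or empty.

Let $\cA_k$ be the real vector space with basis $I_\cB$, $k(\cB)=k$. With the product $I_\cB I_{\cB'}=I_{\cB\sqcup\cB'}$, the sum $\cA=\bigoplus_k\cA_k$ is the polynomial algebra generated by the countable set $\cC$ of connected graphs. The graph with two vertices gives $t$. No relations are imposed, so $\cA$ does not depend on $z$. The measures in Def.~\ref{def:sol} are Borel measures on $\R^{\cC}$, and we view elements of $\cA$ as functions on this space. Functionals on $\cA$ may be complex valued and are extended complex linearly.

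\paragraph{Graded models.}
Define the functional
\begin{equation}\label{eq:L}
L_z(I_\cB)=\sum_{P_0\in\cP_{2k}}\prod_{c=1}^Dz_c^{F(P_0,P_c)}\;.
\end{equation}
In a graded model, indices of color $c$ are contracted with $g^c=\delta$ if $|c|=0$, and with the standard symplectic form $g^c=\omega$ if $|c|=1$. Put $g=\bigotimes_cg^c$. We use the following result of \cite[Secs.~2--3]{KM}. With the sign prescription given there, $I_\cB\mapsto I_\cB(T)$ is an algebra homomorphism from $\cA$ to invariant polynomials with real coefficients, and $t(T)=g(T,T)$. The Gaussian expectation value of $I_\cB(T)$, computed by Wick's rule with covariance $g^{-1}$, is $L_z(I_\cB)$ with $z_c=(-1)^{|c|}N_c$.

\paragraph{Loop equations.}
Let $v\neq w$ be vertices of $\cB$. To form the graph $\cB/vw$, delete $v$, $w$ and the edges joining them, and for each remaining color connect the two loose ends. Let $z_{vw}$ be the product of the $z_c$ over the colors of the edges joining $v$ and $w$. To the pair $(\cB,v)$ we attach a derivation $X=X_{\cB,v}$ of $\cA$ and its divergence:
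\begin{equation}
X(I_{\cB'})=\sum_{w\in\cB'}I_{(\cB\sqcup\cB')/vw}\;,\qquad\dv X=\sum_{w\in\cB,\;w\neq v}z_{vw}\,I_{\cB/vw}\;.
\end{equation}
In the orthogonal model, $X$ is the vector field obtained by removing the tensor at $v$ from $I_\cB(T)$. Integration by parts along $X$ gives the loop equations
\begin{equation}\label{eq:loop}
\big\langle\dv X-X(S)\big\rangle=0\qquad\text{for all }X=X_{\cB,v}\;.
\end{equation}
Adding components to $\cB$ shows that they imply
\begin{equation}\label{eq:loopf}
\big\langle f\,(\dv X-X(S))+X(f)\big\rangle=0\qquad\text{for all }f\in\cA\;.
\end{equation}
Note that $X_{\cB,v}(t)=2I_\cB$. The graph with two vertices gives the Euler field $E$, which acts on $\cA_k$ as $2k$ and has divergence $\cN$.

\begin{lem}\label{lem:gauss}
For $V=0$, the linear functionals that solve \eqref{eq:loop} are the multiples of $L_z$. Moreover,
\begin{equation}\label{eq:radial}
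L_z(t\,I_\cB)=(\cN+2k(\cB))\,L_z(I_\cB)\;,\qquad L_z(t^k)=m_k(\cN):=\prod_{j=0}^{k-1}(\cN+2j)\;.
\end{equation}
\end{lem}
\begin{proof}
The equations read $\langle I_\cB\rangle=\langle\dv X_{\cB,v}\rangle$. They lower $k$ by one, so they determine the functional from $\langle1\rangle$. To see that $L_z$ solves them, sort the pairings $P_0$ in \eqref{eq:L} by the partner $w$ of $v$. Each edge joining $v$ and $w$ closes one face, and the other faces correspond to those of $\cB/vw$. Finally, \eqref{eq:radial} is \eqref{eq:loopf} for $X=E$ and $f=I_\cB$.
\end{proof}

\paragraph{The Gram matrix of pairings.}
Give $\R^{\cP_{2k}}$ the scalar product in which the pairings are orthonormal, and let $G(x)$ be the matrix with entries $x^{F(P,Q)}$. As a representation of the symmetric group $\fS_{2k}$, this space is the orthogonal sum of the irreducible modules $S^{2\lambda}$ with $\lambda\vdash k$, each occurring once \cite[Ch.~VII.2]{Macdonald}. Here $2\lambda$ is $\lambda$ with all rows doubled. The matrix $G(x)$ acts on $S^{2\lambda}$ by the scalar \cite{CM,ZJ}
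\begin{equation}\label{eq:C}
C_\lambda(x)=\prod_{(i,j)\in\lambda}(x+2j-i-1)\;,
\end{equation}
where $i$ labels rows and $j$ labels columns. For $n\in\Lambda$ one reads off
\begin{equation}\label{eq:zeros}
C_\lambda(n)\neq0\quad\Longleftrightarrow\quad
\begin{cases}\lambda\text{ has at most }n\text{ rows},&n>0\;,\\
\lambda\text{ has at most }|n|/2\text{ columns},&n<0\;.\end{cases}
\end{equation}
We call a tuple $(\lambda_1,\dots,\lambda_D)$ of partitions of $k$ \emph{admissible} if $\bigotimes_cS^{2\lambda_c}$ contains a nonzero invariant vector. Since all these modules are self-dual, this means that any one factor occurs in the product of the others.

\section{Positivity of the Gaussian Expectation Value}\label{sec:pos}

We say that $L_z$ is \emph{positive} if it is real on $\cA$ and $L_z(f^2)\geq0$ for all $f\in\cA$. In this section we determine when this happens. We start by diagonalizing the Gaussian scalar product. The decomposition by admissible tuples that we use is known from the counting of orthogonal invariants \cite{Williams,ABD}. Define the Laplacian by $\Delta_zI_\cB=\sum_v\dv X_{\cB,v}$.

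\begin{lem}\label{lem:diag}
Suppose that $\Delta_z$ has real coefficients. Then $L_z$ is positive if and only if
\begin{equation}\label{eq:eig}
\prod_{c=1}^DC_{\lambda_c}(z_c)\geq0\qquad\text{for all admissible tuples}\;.
\end{equation}
\end{lem}
\begin{proof}
The operator $\Delta_z$ lowers $k$, so Wick ordering ${:}f{:}=e^{-\Delta_z/2}f$ is a linear bijection of $\cA$. For $\cB=(P_c)$ and $\cB'=(P'_c)$ with $2k$ and $2l$ vertices,
\begin{equation}\label{eq:wick}
L_z\big({:}I_\cB{:}\;{:}I_{\cB'}{:}\big)=\delta_{kl}\sum_{\sigma\in\fS_{2k}}\prod_cz_c^{F(P_c,\sigma P'_c)}\;.
\end{equation}
Indeed, for positive integers $z_c$ the operator $\Delta_z$ is the Euclidean Laplacian, and \eqref{eq:wick} is Wick's theorem without self-contractions. Both sides are polynomials in $z$, so the identity holds for all $z$. Taking $\cB'$ empty shows that $L_z$ is real.

Send $I_\cB$ to the average of $P_1\otimes\dots\otimes P_D$ over $\fS_{2k}$. This identifies $\cA_k$ with the invariant subspace of $(\R^{\cP_{2k}})^{\otimes D}$, and turns the right side of \eqref{eq:wick} into the bilinear form of $(2k)!\bigotimes_cG(z_c)$. The invariant subspace is the orthogonal sum of the invariant parts of the $\bigotimes_cS^{2\lambda_c}$. On each of them, $\bigotimes_cG(z_c)$ acts by the product in \eqref{eq:eig}.
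\end{proof}

We do not need to know all admissible tuples. The next lemma is enough, and it comes from merging all colors but one.

\begin{lem}\label{lem:merge}
Fix a color $a$ and numbers $n_c\in\Lambda$ for $c\neq a$, and let $M\in\Lambda$ be their product. For $\lambda\vdash k$, the following are equivalent:
\begin{itemize}
\item[(i)] $C_\lambda(M)\neq0$;
\item[(ii)] there is an admissible tuple with $\lambda_a=\lambda$ and $C_{\lambda_c}(n_c)\neq0$ for all $c\neq a$.
\end{itemize}
\end{lem}
\begin{proof}
The map $\iota(P)=P^{\otimes(D-1)}$ is equivariant, and comparing matrix entries gives
\begin{equation}
G(M)=\iota^{T}\Big(\bigotimes_{c\neq a}G(n_c)\Big)\iota\;.
\end{equation}
Assume (i). Then $\iota(S^{2\lambda})$ has a nonzero projection on some summand $\bigotimes_{c\neq a}S^{2\lambda_c}$ on which the middle operator is nonzero. By Schur's lemma, $S^{2\lambda}$ occurs in that summand, which is (ii).

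Assume (ii). By Schur--Weyl duality, $S^\alpha$ occurs in $(\R^n)^{\otimes2k}$ if and only if $\alpha$ has at most $n$ rows. Tensoring with the sign representation transposes $\alpha$. Hence \eqref{eq:zeros} says that $C_\lambda(n)\neq0$ if and only if $S^{2\lambda}$ occurs in $R(n)$, where $R(n)=(\R^{|n|})^{\otimes2k}$ for $n>0$ and $R(n)=(\R^{|n|})^{\otimes2k}\otimes\sgn$ for $n<0$. Since $\bigotimes_{c\neq a}R(n_c)\simeq R(M)$, we obtain (i).
\end{proof}

\begin{prop}\label{prop:W}
The functional $L_z$ is positive if and only if $z\in\cW$.
\end{prop}
\begin{proof}
The idea is to round each real dimension to an element of $\Lambda$. For real $x\neq0$, put $\hat x=\lceil x\rceil$ if $x>0$, and $\hat x=-2\lceil|x|/2\rceil$ if $x<0$. If $x\notin\Lambda$, let $\lambda^*(x)$ be the single column with $\hat x+1$ boxes for $x>0$, and the single row with $|\hat x|/2+1$ boxes for $x<0$. Three facts follow from \eqref{eq:C} and \eqref{eq:zeros}.
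\begin{itemize}
\item[(a)] If $C_\lambda(\hat x)\neq0$, every factor of $C_\lambda(x)$ has the sign of $x$. So $C_\lambda(x)$ is nonzero, with sign $(\sgn x)^{|\lambda|}$.
\item[(b)] For $\lambda=\lambda^*(x)$, all factors of $C_\lambda(x)$ are nonzero and only the last has the opposite sign. So $C_\lambda(x)$ has sign $-(\sgn x)^{|\lambda|}$.
\item[(c)] For $M\in\Lambda$ with the sign of $x$, one has $C_{\lambda^*(x)}(M)=0$ if and only if $|M|\leq|\hat x|$.
\end{itemize}

\emph{Sufficiency.}
For type (A), fact (a) shows that every nonzero product in \eqref{eq:eig} has sign $(\sgn\cN)^k=1$.

For type (B), the condition on $z_1$ says that $z_1$ has the sign of $M$ and that $|\hat z_1|\geq|M|$. Take an admissible tuple with nonzero product. Lemma~\ref{lem:merge} gives $C_{\lambda_1}(M)\neq0$, hence $C_{\lambda_1}(\hat z_1)\neq0$. So (a) applies to every color, and the product is positive.

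For type (C), $L_z$ factors through the algebra homomorphism that erases the colors $3,\dots,D$, so we may take $D=2$. The graphs are then unions of alternating cycles. Each cycle has equally many edges of both colors, so $\Delta_z$ involves only the real numbers $z_1+z_2$ and $z_1z_2$, and Lemma~\ref{lem:diag} applies. Admissible pairs have $\lambda_1=\lambda_2$. The product in \eqref{eq:eig} therefore consists of factors $(z_1+s)(z_2+s)$ with $s\in\mathbb Z$, all of which are nonnegative.

\emph{Necessity for real $z$.}
Let $L_z$ be positive. The case $k=1$ of \eqref{eq:eig} gives $\cN>0$. Let $a$ be a color with $z_a\notin\Lambda$, and put $\hat M=\prod_{c\neq a}\hat z_c$, which has the sign of $z_a$. Suppose that $C_{\lambda^*(z_a)}(\hat M)\neq0$. Then Lemma~\ref{lem:merge} provides an admissible tuple with $\lambda_a=\lambda^*(z_a)$ and $C_{\lambda_c}(\hat z_c)\neq0$ for $c\neq a$. By (a) and (b), its product has sign $-(\sgn\cN)^k=-1$, a contradiction. By (c), we conclude that
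\begin{equation}\label{eq:dom}
|\hat z_a|\geq\prod_{c\neq a}|\hat z_c|\qquad\text{whenever }z_a\notin\Lambda\;.
\end{equation}
If no $z_c$ lies outside $\Lambda$, we have type (A). If exactly one does, \eqref{eq:dom} gives type (B).

Suppose next that $z_a,z_b\notin\Lambda$ with $a\neq b$. Multiplying the two inequalities \eqref{eq:dom} gives $\hat z_c=1$ for all $c\neq a,b$. The same inequalities and $\cN>0$ then give $\hat z_a=\hat z_b$.

If a third dimension $z_e$ lies outside $\Lambda$, the same argument for the pair $a,e$ shows that all $\hat z_c$ equal $1$. Thus $z_a,z_b,z_e\in(0,1)$. Take $k=2$, with $\lambda_c=(1,1)$ for these three colors and $\lambda_c=(2)$ for the others. This tuple is admissible, because $S^{(4)}$ is trivial and the two-dimensional module $S^{(2,2)}$ occurs in its own tensor square. Since $C_{(1,1)}(x)=x(x-1)$ and $C_{(2)}(x)=x(x+2)$, its product is negative, a contradiction.

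Hence $z_c=1$ for all $c\neq a,b$. If $\hat z_a=m>0$, both $z_a$ and $z_b$ lie in $(m-1,m)$, and we have type (C). If $\hat z_a=-2n$, both lie in $(-2n,2-2n)$. Take $\lambda_a=\lambda_b=(n+1,n+1)$, and a single row for every other color. This tuple is admissible, and the shifts $s=2j-i-1$ of $\lambda_a$ run once through $-1,0,\dots,2n$. All factors $(z_a+s)(z_b+s)$ with $s\neq2n-1$ are positive. So \eqref{eq:eig} forces $(z_a+2n-1)(z_b+2n-1)\geq0$, which is again type (C).

\emph{Necessity for non-real $z$.}
Here we only use that $L_z$ is real. In particular, $\cN=L_z(t)$ is real. Split the colors into three classes, possibly empty, and let $x,y,w$ be the products of the $z_c$ over the classes. There are three pairings of four vertices. Giving a different one to each class yields a graph with $L_z(I_\cB)=\cN(x+y+w)$. Giving the same one to the last two classes yields $\cN(x+yw+1)$, and similarly for the other choices.

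It follows that $x+y+w$, $xy+yw+wx$ and $xyw$ are real, so $x,y,w$ are the roots of a real cubic. If $x$ is not real, one of the others, say $y$, equals $\bar x$, and $w$ is real. As $x+\bar xw$ is real, $w=1$. Thus $\{y,w\}=\{\bar x,1\}$ whenever $x$ is not real.

Now let $z_a$ be non-real. Taking $x=z_a$ and $y=z_b$ shows that $z_b\in\{\bar z_a,1\}$ for every $b\neq a$. At least one $z_b$ equals $\bar z_a$, because $\cN$ is real. Two cannot, since they would give a splitting with $x=y$ non-real. This is type (C).
\end{proof}

The fermionic counterpart is shorter.

\begin{prop}\label{prop:vanish}
If $L_z$ vanishes on $\cA_k$ for some $k\geq1$, then $z\in\Lambda^D$ and $\cN<0$.
\end{prop}
\begin{proof}
Fix a color $a$ and put $M=\cN/z_a$. For the graph with $P_a=P$ and $P_c=Q$ for all $c\neq a$, the sum \eqref{eq:L} is the $(P,Q)$ entry of $G(z_a)G(M)$. Hence $C_\lambda(z_a)C_\lambda(M)=0$ for all $\lambda\vdash k$. The single row shows that one of $z_a$ and $M$ is a negative even integer. The single column shows that one of them is a positive integer. So $z_a\in\Lambda$ and $\cN=z_aM<0$.
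\end{proof}

\section{Solutions at Finite Coupling}\label{sec:finite}

We first construct the Gaussian measure $\mu_z$, and then reduce every interaction to the Gaussian case. We use the following moment theorem \cite{LM}, \cite[Ch.~4]{BCR}. Let $\varphi$ be a bounded real function on a commutative monoid such that all finite matrices $(\varphi(s_is_j))$ are positive semidefinite. Then $\varphi(s)=\int u(s)\,d\nu(u)$ for a unique positive Radon measure $\nu$ on the monoid homomorphisms $u$ into $([-1,1],\times)$.

For $\cN>0$, let $\gamma_\cN$ be the probability measure on $(0,\infty)$ with density proportional to $t^{\cN/2-1}e^{-t/2}$. Its moments are the numbers $m_k(\cN)$.

\begin{prop}\label{prop:mu}
For $z\in\cW$ there is a probability measure $\mu_z$ with moments $L_z$, under which $t$ has law $\gamma_\cN$ and $|I_\cB|\leq t^{k(\cB)}$ for all $\cB$. It is a positive solution for $V=0$.
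\end{prop}
\begin{proof}
On the monoid of graphs under disjoint union, put $\varphi(\cB)=L_z(I_\cB)/m_{k(\cB)}(\cN)$. By \eqref{eq:radial}, $\varphi$ does not change when a two-vertex component is added. Hence, for real $\alpha_i$ and $p\geq\max_ik(\cB_i)$, Prop.~\ref{prop:W} gives
\begin{equation}
\sum_{i,j}\alpha_i\alpha_j\,\varphi(\cB_i\sqcup\cB_j)=\frac{L_z(f^2)}{m_{2p}(\cN)}\geq0\;,\qquad f=\sum_i\alpha_i\,t^{p-k(\cB_i)}I_{\cB_i}\;.
\end{equation}
To bound $\varphi$, let $r=\max_c|z_c|^D$. The inequality between arithmetic and geometric means gives
\begin{equation}
|L_z(I_\cB)|\leq\frac1D\sum_c\sum_{P_0}r^{F(P_0,P_c)}=m_k(r)\;,\qquad k=k(\cB)\;,
\end{equation}
where the last step is \eqref{eq:radial} for a single color. The ratio $m_k(r)/m_k(\cN)$ grows at most polynomially in $k$. Positive semidefiniteness gives $\varphi(\cB)^2\leq\varphi(\cB\sqcup\cB)$. Iterating, $|\varphi(\cB)|^{2^j}$ is at most the value of $\varphi$ on $2^j$ copies of $\cB$. Letting $j\to\infty$, we get $|\varphi(\cB)|\leq1$.

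The moment theorem now gives a probability measure $\nu_z$ on $[-1,1]^\cC$ with $\int u_\cB\,d\nu_z=\varphi(\cB)$, where $u_\cB$ is multiplicative over components. The two-vertex graph has $\varphi=1$, so its coordinate equals $1$ almost surely. Draw $t$ from $\gamma_\cN$ and, independently, $u$ from $\nu_z$. Let $\mu_z$ be the law of $I_\cB=t^{k(\cB)}u_\cB$. Its moments are $L_z$, so it solves the loop equations by Lemma~\ref{lem:gauss}. It satisfies \eqref{eq:tame} for every $\varepsilon<1/2$.
\end{proof}

The next lemma changes the interaction, at the price of a cutoff in $t$.

\begin{lem}\label{lem:tilt}
Let $\mu$ be a positive solution for the action $S$, and let $U\in\cA$. Then, for every $X=X_{\cB,v}$ and every $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:tilt}
\int\Big[\chi(t)\big(\dv X-X(S-U)\big)+2\chi'(t)\,I_\cB\Big]e^U\,d\mu=0\;.
\end{equation}
\end{lem}
\begin{proof}
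By \eqref{eq:tame}, $t\geq0$ and each element of $\cA$ is bounded by a polynomial in $t$, almost surely. Apply \eqref{eq:loopf} to $f=t^jU^l$, multiply by $(i\xi)^j/j!$ and sum over $j$. For $|\xi|<\varepsilon$, dominated convergence gives
\begin{equation}
\int e^{i\xi t}\Big[U^l\big(\dv X-X(S)+2i\xi I_\cB\big)+l\,U^{l-1}X(U)\Big]d\mu=0\;.
\end{equation}
The left side is holomorphic in the strip $|\operatorname{Im}\xi|<\varepsilon$, so it vanishes for all real $\xi$. Integrating against the Fourier transform of $\chi$ replaces $e^{i\xi t}$ by $\chi(t)$ and $i\xi e^{i\xi t}$ by $\chi'(t)$. Finally, divide by $l!$ and sum over $l$. This is allowed because $U$ is almost surely bounded on the support of $\chi(t)$.
\end{proof}

Whenever all elements of $\cA$ are integrable for $e^U\mu$, the cutoff can be removed. Take $\chi$ equal to $1$ near $0$, replace it by $\chi(t/R)$, and let $R\to\infty$. By dominated convergence, $e^U\mu$ then solves the loop equations for the action $S-U$.

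\begin{prop}\label{prop:unique}
The loop equations for $(z,V)$ have a positive solution if and only if $z\in\cW$ and $\int e^{\varepsilon t-V}d\mu_z<\infty$ for some $\varepsilon>0$. In that case, the only positive solution is $Z^{-1}e^{-V}\mu_z$.
\end{prop}
\begin{proof}
Under the two conditions, $Z^{-1}e^{-V}\mu_z$ satisfies \eqref{eq:tame}. It solves the equations by Lemma~\ref{lem:tilt} for $\mu=\mu_z$ and $U=-V$, after removing the cutoff.

Conversely, let $\mu$ be a positive solution and put $\rho=e^V\mu$. This measure is finite on each set $\{t\leq R\}$, and we first show that its total mass is finite. For a graph $\cB$ with $2k$ vertices, let $\sigma_\cB$ be the image of the signed measure $I_\cB\,\rho$ under $t$. Apply Lemma~\ref{lem:tilt} with $U=V$ to the field $I_\cB E$, which comes from $\cB$ with a marked two-vertex component added. This gives
\begin{equation}
\int\big[(\cN+2k-t)\chi(t)+2t\chi'(t)\big]\,d\sigma_\cB(t)=0\;.
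\end{equation}
On $(0,\infty)$ this is a regular first order differential equation for the distribution $\sigma_\cB$. Its solutions are
\begin{equation}\label{eq:ode}
d\sigma_\cB=c_\cB\,t^{\cN/2+k-1}e^{-t/2}\,dt\;.
\end{equation}
The case of the empty graph shows that $\rho$ is finite, with an exponential tail in $t$. By \eqref{eq:tame}, every element of $\cA$ is therefore $\rho$-integrable. Rescale $\rho$ to a probability measure and remove the cutoff. Then $\rho$ solves the Gaussian equations, so its moments are $L_z$ by Lemma~\ref{lem:gauss}. In particular $L_z$ is positive, and Prop.~\ref{prop:W} gives $z\in\cW$.

It remains to show that $\rho=\mu_z$. By \eqref{eq:ode}, the law of $t$ under $\rho$ is a mixture of $\gamma_\cN$ and an atom at $0$. Its mean is $\cN$, so there is no atom. The variables $u_\cB=I_\cB/t^{k(\cB)}$ are thus well defined, and each of them is bounded. The total mass of $\sigma_\cB$ is $L_z(I_\cB)=\varphi(\cB)m_k(\cN)$, so \eqref{eq:ode} becomes $\sigma_\cB=\varphi(\cB)\,t^k\gamma_\cN$. Hence, for every bounded measurable $\psi$,
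\begin{equation}
\int\psi(t)\,u_\cB\,d\rho=\varphi(\cB)\int\psi\,d\gamma_\cN\;.
\end{equation}
The $u_\cB$ are all the monomials in the coordinates of $u$, and $u$ takes values in a product of compact intervals. By the Stone--Weierstrass theorem, $u$ is independent of $t$ and has law $\nu_z$. Therefore $\rho=\mu_z$ and $\mu=Z^{-1}e^{-V}\mu_z$. The integrability condition follows from \eqref{eq:tame}.
\end{proof}

The integrability condition holds whenever $V$ is bounded below on the support of $\mu_z$. For example, it holds for every $z\in\cW$ if $V$ is a positive multiple of $t^p$ plus arbitrary invariants with fewer than $2p$ vertices. Uniqueness fails without \eqref{eq:tame}. For $D=1$, $z>0$ and $V=t^2$, the density $|t|^{z/2-1}e^{-S}$ on the negative half-line also solves \eqref{eq:loop}.

We now identify the solution in the bosonic graded models. The number of symplectic colors is even, so $g$ is a real symmetric matrix with $g^2=1$. On real tensors it is indefinite as soon as one color is symplectic. We therefore integrate over the \emph{compact real form}
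\begin{equation}
H=\big\{T\in\mathbb C^{N_1}\otimes\dots\otimes\mathbb C^{N_D}\;\big|\;\bar T=gT\big\}\;,
\end{equation}
on which $g(T,T)=\sum|T^{a_1\dots a_D}|^2$. If all colors are orthogonal, $H$ is the space of real tensors.

\begin{cor}\label{cor:real}
Let $z$ be of type (A). The loop equations have a positive solution if and only if $\int_He^{\varepsilon t-S}\,dT<\infty$ for some $\varepsilon>0$. That solution is the law of the invariants $I_\cB(T)$ under $e^{-S[T]}\,dT$ on $H$, normalized to mass one.
\end{cor}
\begin{proof}
The polynomial $I_\cB(T)$ has real coefficients, and $g$ belongs to the symmetry group. So on $H$ we have $\overline{I_\cB(T)}=I_\cB(gT)=I_\cB(T)$, and the invariants are real. Homogeneity and compactness of the unit sphere of $H$ give $|I_\cB|\leq K_\cB t^{k(\cB)}$.

If $H_\pm$ are the real eigenspaces of $g$, then $H=H_+\oplus iH_-$. The standard Gaussian measure on $H$ therefore has covariance $g^{-1}$, and its moments are $L_z$ by the result of \cite{KM} quoted in Sec.~\ref{sec:setup}. The law of the invariants under this measure is thus a positive solution for $V=0$. By Prop.~\ref{prop:unique} it equals $\mu_z$, and the claim follows from the same proposition.
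\end{proof}

Suppose that $V$ is bounded below on $H$, and replace it by $\eta V$. By Taylor's formula for $e^{-\eta V}$, the expectation values of the solution have an asymptotic expansion as $\eta\downarrow0$. Its coefficients are computed with $L_z$, so it is the perturbative series of \cite{KM}.

\begin{prop}\label{prop:nil}
A nilpotent solution exists if and only if $z\in\Lambda^D$, $\cN<0$ and $Z=L_z(e^{-V})\neq0$. It is then given by $\langle f\rangle=Z^{-1}L_z(fe^{-V})$, which is the expectation value of the fermionic graded model.
\end{prop}
\begin{proof}
Suppose that a functional vanishes on $\cA_k$ for large $k$, and let $U\in\cA$ have no constant term. Then $f\mapsto\langle fe^U\rangle$ is defined by a finite sum and also vanishes in high degree. If the original functional solves the loop equations for $S$, the new one solves them for $S-U$. To see this, insert a sufficiently long Taylor polynomial of $e^U$ for $f$ in \eqref{eq:loopf}.

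Apply this to a nilpotent solution, with $U=V$. Lemma~\ref{lem:gauss} gives $\langle fe^V\rangle=\kappa L_z(f)$ for a constant $\kappa$. This constant is nonzero, because multiplying by $e^{-V}$ recovers the original functional and $\langle1\rangle=1$. Hence $L_z$ vanishes in high degree, and Prop.~\ref{prop:vanish} gives $z\in\Lambda^D$ and $\cN<0$. Moreover $\langle f\rangle=\kappa L_z(fe^{-V})$, so that $\kappa Z=1$.

Conversely, let $z\in\Lambda^D$ and $\cN<0$. Then $L_z$ is the normalized Gaussian Berezin integral over the $|\cN|$ components of the fermionic tensor, so it vanishes on $\cA_k$ for $2k>|\cN|$. If $Z\neq0$, the first paragraph with $U=-V$ shows that $Z^{-1}L_z(\,\cdot\,e^{-V})$ is a nilpotent solution.
\end{proof}

\section{Conclusion and Outlook}

We have shown that the $N\to-N$ duality of colored tensor models holds at finite coupling, in the following form. The loop equations of the orthogonal model, taken at the signed dimensions, have at most one positive or nilpotent solution, and this solution is the graded integral. We have also found all complex dimensions at which such a solution can exist. The rigidity of tensors, compared with matrices, comes from \eqref{eq:dom}: after rounding, a dimension outside $\Lambda$ must be at least as large as the product of all the others. Two dimensions can do this at the same time only if the tensor is essentially a matrix.

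Three extensions are not covered here. The first concerns tensors with permutation symmetries, for which the perturbative duality is known \cite{KKMT}. There, admissible tuples are replaced by the even partitions that occur in a plethysm, and one needs a substitute for Lemma~\ref{lem:merge}. The second concerns signed or distributional solutions, which may exist outside $\cW$. The third concerns the bootstrap \cite{LT,PPS}, which imposes only finitely many equations and inequalities. It would be useful to know how many are needed, at a given coupling, to exclude a given $z\notin\cW$.

\end{document}
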